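# Guaranteed Coverage of Person-Time Confidence Intervals under Censoring via Randomized Stopping Boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Incidence rates, mean lifetimes and standardized mortality ratios are routinely reported with "exact" chi-square confidence limits, and rate ratios with "exact" conditional binomial limits. These limits are derived for a fixed amount of person-time. In a cohort study or a life test, however, each failure ends a follow-up, so the person-time is random and depends on the number of failures. The coverage of the chi-square limits proposed by Epstein in 1960 appears to have remained unproved for tests without replacement, even with a common censoring time. In this paper, we settle this problem with a randomization that partly resembles the one used to define randomized survival probabilities. We show that the failure count and the person-time have the same joint distribution as a Poisson process stopped at a decreasing boundary, which is generated by one independent uniform random number. We then prove that each chi-square limit has at least its nominal coverage for every sample size, under staggered entry and arbitrary independent censoring. We prove the same guarantee for the conditional binomial limits for the ratio of rates in two independent groups. For trials stopped at a prescribed total number of failures, we show that the usual binomial limits can fail, and that omitting the last failure restores the guarantee. None of these limits is randomized or requires knowledge of the censoring distribution.

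**Keywords:** hybrid censoring, incidence rate, one-sample log-rank test, randomized survival probability, vaccine efficacy

**List of Abbreviations:** CS, Cox–Snell; RSB, randomized stopping boundary; RSP, randomized survival probability; SMR, standardized mortality ratio.

## 1 Introduction

The number of failures divided by the total time at risk is a basic summary in epidemiology, clinical trials and reliability. When failures are few, its uncertainty is usually assessed by treating the count as a Poisson variable and applying the chi-square limits of Garwood [1]. Two rates are compared by treating one count as binomial given the total count [2], which is a standard analysis of vaccine efficacy [3]. Both methods are justified when the time at risk is fixed in advance. Unfortunately, it is not fixed when a subject leaves the risk set upon failure. A sample with many failures then tends to have little person-time, and the count given the person-time is not Poisson.

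Epstein [4] proposed two-sided chi-square limits, without a formal proof, for life tests that end at a fixed time or at the $r$th failure, whichever comes first. Fairbanks, Madsen and Dykstra [5] modified the limits slightly and proved their coverage for tests in which failed units are replaced. To our knowledge, the coverage without replacement has rested on numerical evidence; see the review [6]. Cohort studies are harder still, because their censoring times differ between subjects and are usually unknown for the subjects who fail.

This paper solves the problem by auxiliary randomization. Li, Wu and Feng [7] observed that multiplying the survival probability of a censored time by an independent uniform number restores an exact reference distribution. They used these **randomized survival probabilities (RSPs)** for model diagnostics. Our randomization applies to a whole study, and its first step resembles theirs. First, we complete the censored exposure at random, which gives an exact Poisson process. Second, we compare a uniform number with the conditional probability that the study is still running. This replaces the censoring of individual subjects by a **randomized stopping boundary (RSB)** that is independent of the Poisson process. The randomization appears only in the proofs, so the conclusions concern the ordinary limits used in practice.

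Section 2 reviews the existing intervals and their guarantees. Section 3 defines RSBs, illustrates them, and proves the coverage of the limits for one rate. Section 4 treats the ratio of two rates, including event-driven trials. Section 5 gives an example in which the usual analysis of an event-driven trial fails. Section 6 concludes.

## 2 Review of Existing Confidence Intervals for Censored Person-Time Data

Suppose that unit $i$, for $i=1,\ldots,n$, enters a study at calendar time $e_i\ge0$. It is followed until it fails or until time $c_i\in[e_i,\infty]$. Its hazard at time $s>e_i$ is $\lambda h_i(s)$, where $\lambda>0$ is unknown and $h_i\ge0$ is known and locally integrable. *We assume that, given all the $(e_i,c_i,h_i)$, the failure times are independent and have these hazards.* This is the assumption of independent censoring. All probabilities below are conditional on the $(e_i,c_i,h_i)$, so our bounds also hold unconditionally, whatever their distribution.

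The study may also be stopped at the $r$th failure, for a fixed $r\in\{1,\ldots,n\}$. The choice $r=n$ imposes no restriction. Let $D$ be the number of observed failures, let $Y_i(s)$ indicate that unit $i$ is at risk, and define the **exposure**
$$E=\sum_{i=1}^n\int_0^\infty h_i(s)Y_i(s)\,ds .$$
Thus $\lambda E$ is the sum of the Cox–Snell (CS) residuals. If $h_i\equiv1$, then $E$ is the person-time and $\lambda$ is the incidence rate. If $h_i$ is a reference hazard, then $\lambda$ is the standardized mortality ratio (SMR), and $D$ and $E$ are the observed and expected counts of the one-sample log-rank test [8]. Epstein's test has $e_i=0$, $h_i\equiv1$ and a common $c_i$.

Let $\Gamma_k$ be a gamma variable with shape $k$ and scale 1. Let $G_k$ be its distribution function, with $G_0\equiv1$. We write $\phi_k(t)=e^{-t}t^k/k!$, which is zero for $k<0$. We also write $B_m(k;q)$ and $\bar B_m(k;q)$ for the probabilities that a binomial $(m,q)$ variable equals $k$ and is at least $k$, respectively. Throughout, $\alpha\in(0,1)$ is a one-sided error level.

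With $D^+=\min(D+1,r)$, the chi-square interval for $\lambda$ is
$$\left[\frac{\chi^2_{2D}(\alpha)}{2E},\ \frac{\chi^2_{2D^+}(1-\alpha)}{2E}\right],\tag{1}$$
where $\chi^2_\nu(\cdot)$ is the quantile function and $\chi_0^2=0$. It inverts the p-values $G_D(\lambda E)$ and $1-G_{D^+}(\lambda E)$. For Epstein's test, its reciprocal is the interval of [5] for the mean lifetime.

For two groups with $\theta=\lambda_1/\lambda_2$, the conditional binomial interval inverts the p-values
$$\bar B_{D_1+D_2}(D_1;q)\quad\text{and}\quad \bar B_{D_1+D_2}(D_2;1-q),\qquad q=\frac{\theta E_1}{\theta E_1+E_2}.\tag{2}$$
If an exposure is zero, we set the p-values to 1.

The chi-square limits are known to be valid for fixed exposure, for censoring at the $r$th failure only, and for hybrid tests with replacement [1, 4, 5]. Without replacement, exact inference has taken a different route. The distribution of $E/D$ was derived for time-censored and hybrid tests [9–12], and its stochastic monotonicity was proved in [13]. Inverting this distribution gives different intervals, which need the potential censoring times of all units and some care at the boundary [14]. These results do not give the coverage of (1). Sundberg [15] compared several procedures for time-censored data. We know of no finite-sample guarantee for (2) when both exposures depend on the failures.

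Our strategy is indebted to the recent proof of Gaffke's conjecture by Vlassis and Thomas [16]. They dominate the law of the data by a mixture of laws on chains, along each of which the p-value is calibrated. Their theorem concerns the means of nonnegative variables, and we do not use it. Here the chains are decreasing boundaries, and the mixture is exact. Representing a distribution by the hitting time of a barrier goes back to Root [17].

## 3 Randomized Stopping Boundaries

### 3.1 Definition of Randomized Stopping Boundaries

Let $w_i=\lambda\int_{e_i}^{c_i}h_i(s)\,ds\in[0,\infty]$ be the largest possible CS residual of unit $i$. Given a locally finite set of points in $(0,\infty)$, we lay the units end to end by setting $z_0=0$ and
$$z_i=\min\{z_{i-1}+w_i,\ \text{the first point strictly to the right of }z_{i-1}\},\tag{3}$$
where a nonexistent point is taken to be $\infty$. For $t>0$, let $\rho(t,k)$ be the probability that $z_n>t$ when the set consists of $k$ independent uniform points on $(0,t)$. We will see that $\rho$ is nonincreasing in both arguments.

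For a uniform random number $U$ on $(0,1)$, the **RSB** is
$$b_k=\begin{cases}\sup\{t>0:\rho(t,k)>U\},&k<r,\\ 0,&k\ge r,\end{cases}$$
with $\sup\emptyset=0$. Hence $\infty\ge b_0\ge b_1\ge\cdots\ge b_r=0$. Let $N$ be a unit-rate Poisson process independent of $U$, with arrival times $S_1<S_2<\cdots$. We stop it at
$$\sigma=\inf\{t\ge0:\ t\ge b_{N(t)}\}.$$

**Proposition 1.** *The pairs $(D,\lambda E)$ and $(N(\sigma),\sigma)$ have the same distribution.*

### 3.2 Illustration of the Representation

Take $n=r=2$ and $w_1=w_2=w<\infty$. Then $\rho(t,0)=1$ for $t<2w$ and is zero otherwise. Also, $\rho(t,1)$ equals $1$ for $t\le w$, equals $(2w-t)/t$ for $w<t<2w$, and is zero otherwise. The RSB is therefore $b_0=2w$, $b_1=2w/(1+U)$, $b_2=0$.

In the real study, the outcome $D=1$, $\lambda E=t$ has density $2e^{-t}$ on $(w,2w)$. The stopped Poisson process can reach this outcome in two ways. It may meet the boundary at $b_1=t$ after one arrival, which has density $(2w/t^2)\,te^{-t}$. Or its first arrival may occur at $t>b_1$, which has density $(2-2w/t)\,e^{-t}$. The two densities add up to $2e^{-t}$, as claimed.

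### 3.3 Proof of the Representation

We first relate the outcome of a stopped Poisson process to the probability that it is still running.

**Lemma 1.** *Let $N$ be a unit-rate Poisson process with respect to some filtration, and let $\tau$ be a finite stopping time. For $c>0$ and $k\ge0$,*
$$P(\tau>c,N(\tau)=k)=P(\tau>c,N(c)=k)+\int_c^\infty\!\{P(\tau>t,N(t)=k-1)-P(\tau>t,N(t)=k)\}\,dt,\tag{4}$$
$$P(\tau<c,N(\tau)=k)=P(\tau<c,N(c)=k)-\int_0^c\!\{P(\tau<t,N(t)=k-1)-P(\tau<t,N(t)=k)\}\,dt.\tag{5}$$
*Moreover, the law of $(N(\tau),\tau)$ and the **continuation function** $(t,k)\mapsto P(\tau>t\mid N(t)=k)$ determine each other.*

*Proof.* The process
$$1\{N(t)=k\}-\int_0^t\big(1\{N(s)=k-1\}-1\{N(s)=k\}\big)\,ds$$
is a martingale. Its absolute value is at most $1+S_{k+1}$, so it is uniformly integrable. Optional stopping between $c$ and $\max(\tau,c)$ gives (4). Optional stopping between $\min(\tau,c)$ and $c$ gives (5).

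By (4), the continuation function determines the law on $\{\tau>0\}$, and the remaining mass is at $(0,0)$. Conversely, the strong Markov property shows that $P(\tau\le t,N(t)=k)$ is the expectation of $1\{\tau\le t\}\,\phi_{k-N(\tau)}(t-\tau)$. This depends only on the law of $(N(\tau),\tau)$. ∎

Next, consider the study without the stop at the $r$th failure. Let
$$A(s)=\lambda\sum_i\int_0^s h_i(s')Y_i(s')\,ds'.$$
This is the continuous compensator of the failure count. It satisfies $A(\infty)<\infty$, because $A(\infty)$ is at most a sum of $n$ unit exponential variables.

We use the standard time-change theorem [18]: a counting process with continuous compensator $A$ can be written as $N(A(s))$, on an enlarged probability space. Here $N$ is a unit-rate Poisson process in a filtration for which every $A(s)$, $s\le\infty$, is a stopping time. Beyond $A(\infty)$, the process $N$ is completed with independent random numbers. In particular, the unfinished gap after the last failure is lengthened by $-\log U'$, with $U'$ uniform. This resembles the RSP construction on the scale of CS residuals.

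**Lemma 2.** *For every $s\in(0,\infty]$, the probability $P(A(s)>t\mid N(t)=k)$ is nonincreasing in $t$ and in $k$. For $s=\infty$, it equals $\rho(t,k)$.*

*Proof.* Closing the study at time $s$ only changes the $w_i$. By Lemma 1, it therefore suffices to treat $s=\infty$. The pair $(N(A(\infty)),A(\infty))$ is distributed as
$$\Big(\sum_i1\{\varepsilon_i\le w_i\},\ \sum_i\min(\varepsilon_i,w_i)\Big),$$
where the $\varepsilon_i$ are independent unit exponential variables.

Apply (3) to the arrival times of a unit-rate Poisson process $N'$. Each $z_i$ is a stopping time, and the strong Markov property shows that $(N'(z_n),z_n)$ has this same distribution. By Lemma 1, $A(\infty)$ and $z_n$ have the same continuation function. The event $\{z_n>t\}$ depends only on the points in $(0,t]$, and these are independent and uniform given their number. The continuation function is thus $\rho$.

The right side of (3) is nondecreasing in $z_{i-1}$ and $w_i$, and it cannot increase when a point is added. By induction, adding a point cannot increase $z_n$. Hence $\rho$ is nonincreasing in $k$.

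Finally, divide all lengths by $t$. The points become uniform on $(0,1)$, and $w_i$ becomes $w_i/t$. The same induction shows that $\rho$ is nonincreasing in $t$. ∎

*Proof of Proposition 1.* With the stop at the $r$th failure, $(D,\lambda E)=(N(\tau),\tau)$ for $\tau=\min\{A(\infty),S_r\}$. By Lemma 2, the continuation function of $\tau$ is $\rho(t,k)1\{k<r\}$. It is right-continuous in $t$, because $P(\tau>t,N(t)=k)$ is.

For the RSB, $t-b_{N(t)}$ is nondecreasing and right-continuous in $t$. Hence $\sigma>t$ exactly when $t<b_{N(t)}$, and
$$P(\sigma>t\mid N(t)=k)=P(b_k>t)=\rho(t,k)1\{k<r\}.$$
Lemma 1 completes the proof. ∎

### 3.4 Confidence Limits for a Rate Based on RSBs

**Theorem 1.** *For every study described in Section 2, and for all $\lambda$ and $\alpha$,*
$$P\{G_D(\lambda E)\le\alpha\}\le\alpha,\qquad P\{1-G_{D^+}(\lambda E)\le\alpha\}\le\alpha .$$
*Consequently, each limit in (1) has coverage at least $1-\alpha$, and the interval has coverage at least $1-2\alpha$.*

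By Proposition 1, we may condition on $U$ and work with a fixed boundary. Write $(K,X)=(N(\sigma),\sigma)$. If $b_0=0$, then $K=X=0$ and both p-values equal 1, so we assume $b_0>0$. We ignore the null event on which an arrival time equals some $b_k$.

Write $(k,x)\preceq(k',x')$ if $k\le k'$ and $x\ge x'$. This relation totally orders the **staircase**
$$\mathcal P=\{(k,x):1\le k\le r,\ 0<x<\infty,\ b_k\le x\le b_{k-1}\}.$$
The process stops either at an arrival, with $X=S_K$, or between arrivals, with $X=b_K$. We attach two points of $\mathcal P$ to the outcome:

- $u^*=(K,X)$, defined when $K\ge1$;
- $v^*=(K,X)$ if the process stops at an arrival, and $v^*=(K+1,X)$ otherwise.

The first coordinate of $v^*$ is at most $\min(K+1,r)$. For any point $u=(k,x)$, put $F(u)=G_k(x)$.

**Lemma 3.** *For every $u\in\mathcal P$, we have $P(K\ge1,\ u^*\succeq u)=F(u)$ and $P(v^*\preceq u)=1-F(u)$.*

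*Proof.* Let $u=(k,x)$. Suppose first that $S_k<x$. Since $x\le b_{k-1}$, the process reaches its $k$th arrival. Since $b_{N(x)}\le b_k\le x$, it stops by time $x$. Thus $u^*\succeq u$. The relation $v^*\preceq u$ would require the process to stop at its $k$th arrival with $X\ge x$, which is impossible.

Suppose next that $S_k>x$. Then $u^*\succeq u$ is impossible, as it implies $S_k\le X\le x$. For $t<x$ we have $b_{N(t)}\ge b_{k-1}\ge x>t$, so $X\ge x$. Since $S_k>b_k$, the process stops at or before its $k$th arrival. Thus $v^*\preceq u$.

The lemma follows because $P(S_k<x)=F(u)$. ∎

*Proof of Theorem 1.* If $G_K(X)\le\alpha$, then $K\ge1$ and $u^*$ belongs to $\{u\in\mathcal P:F(u)\le\alpha\}$. When this set is nonempty, it has a first point $u$, obtained by taking the smallest $k$ and then the largest $x$. By Lemma 3, the rejection probability is at most $F(u)\le\alpha$.

If $1-G_{\min(K+1,r)}(X)\le\alpha$, then $v^*$ belongs to $\{u\in\mathcal P:1-F(u)\le\alpha\}$, because $G_k$ decreases with $k$. When this set is nonempty, it has a last point $u$. By Lemma 3, the rejection probability is at most $1-F(u)\le\alpha$.

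Averaging over $U$ gives both bounds. ∎

The bounds are sharp. If every $w_i$ is infinite, then $D=r$ and $\lambda E$ is distributed as $\Gamma_r$, so both bounds are equalities.

## 4 Comparison of Two Rates

We now take two groups of the form in Section 2, whose failure times are independent given the entry times, censoring times and functions $h_i$. The groups may have entirely different entry and censoring patterns.

### 4.1 Groups with Separate Stopping Rules

In this subsection, each group may have its own value of $r$. A study closed at a fixed date is included.

**Theorem 2.** *At the true $\theta$, each p-value in (2) is at most $\alpha$ with probability at most $\alpha$, whatever the value of $\lambda_2$. The conditional binomial interval therefore has coverage at least $1-2\alpha$.*

For points $u=(k,x)$ and $v=(l,y)$ with $k,l\ge1$ and $x,y>0$, let $V=\Gamma_k/x$ and $W=\Gamma'_l/y$ be independent scaled gamma variables. Define
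$$T(u,v)=P(V\le W),\qquad J(u,v)=P(V\le W\le1),\qquad Q(u,v)=G_{k+l}(x+y),$$
$$\Psi=J+Q\,(\alpha-T).$$
The relation between the beta and binomial distributions gives
$$T(u,v)=\bar B_{k+l-1}\big(k;\,x/(x+y)\big).$$
This expression of the binomial test through two gamma variables is classical, and it also arises in melded confidence intervals [19]. With respect to $\preceq$, the function $T$ is nonincreasing in $u$ and nondecreasing in $v$, while $Q$ is nonincreasing in both.

**Lemma 4.**

*(i) If $u\preceq u'$ and $T(u,v)\le\alpha$, then $\Psi(u',v)\le\Psi(u,v)$.*

*(ii) If $v\preceq v'$ and $T(u,v')\le\alpha$, then $\Psi(u,v')\le\Psi(u,v)-F(u)\{F(v)-F(v')\}$.*

*Proof.* We can pass from $u$ to $u'$ by increasing $k$ in unit steps and then decreasing $x$ continuously. Increasing $k$ by one changes $P(V\le\mu)$ by $-\phi_k(x\mu)$. The derivative of $P(V\le\mu)$ with respect to $x$ is $(k/x)\phi_k(x\mu)$. As functions of $\mu$, both are proportional to $\mu^ke^{-x\mu}$.

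Now $T$ and $J$ are the integrals of $P(V\le\mu)$ against the density of $W$, over $(0,\infty)$ and $(0,1)$ respectively. That density is proportional to $\mu^{l-1}e^{-y\mu}$. The changes in $T$ and $J$ are therefore integrals of the same multiple of $\mu^{k+l-1}e^{-(x+y)\mu}$ over these two ranges. Hence
$$\Delta J=Q\,\Delta T,$$
where $Q$ is evaluated before the step. For a continuous move, $\Delta$ denotes a differential.

For a move of $v$, let $f_V$ be the density of $V$ and write
$$T=1-\int_0^\infty P(W\le\mu)f_V(\mu)\,d\mu,\qquad J=F(u)F(v)-\int_0^1P(W\le\mu)f_V(\mu)\,d\mu.$$
The same calculation gives $\Delta J=Q\,\Delta T+F(u)\,\Delta F(v)$.

In both cases,
$$\Delta\Psi=(\alpha-T)\,\Delta Q+F(u)\,\Delta F(v),$$
where $T$ is evaluated after the step and the last term is zero for a move of $u$. Under either hypothesis, monotonicity gives $T\le\alpha$ throughout the move. Since $\Delta Q\le0$, summing and integrating over the move proves the lemma. ∎

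*Proof of Theorem 2.* By symmetry, it suffices to consider the first p-value. Apply Proposition 1 independently to the two groups, and condition on both uniform numbers. We may assume that $b_0>0$ in both groups, since otherwise the p-value is 1.

Let $u^*$ be the point defined in Section 3.4 for group 1, and let $v^*$ be the point defined there for group 2. They are independent. The p-value equals 1 if $D_1=0$. Otherwise it equals
$$T\big((D_1,\lambda_1E_1),(D_2+1,\lambda_2E_2)\big)\ge T(u^*,v^*).\tag{6}$$

Choose points $v_1\prec\cdots\prec v_M$ on the second staircase. Let $u_j$ be the first point of the first staircase with $T(u_j,v_j)\le\alpha$. This point exists because the staircase contains points with $x$ arbitrarily near zero, and $T$ is continuous in $x$ with limits 0 at zero and 1 at infinity. Monotonicity of $T$ gives $u_1\preceq\cdots\preceq u_M$.

Round $v^*$ to the first $v_j\succeq v^*$, and reject if $D_1\ge1$ and $T(u^*,v_j)\le\alpha$. If there is no such $v_j$, do not reject. By Lemma 3, this rule rejects with probability
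$$\beta=\sum_{j=1}^MF(u_j)\{F(v_{j-1})-F(v_j)\},\qquad F(v_0):=1.$$

Put $\Psi_j=\Psi(u_j,v_j)$. For $j\ge2$, move from $(u_{j-1},v_{j-1})$ to $(u_j,v_{j-1})$ and then to $(u_j,v_j)$. Lemma 4 shows that the $j$th term of $\beta$ is at most $\Psi_{j-1}-\Psi_j$. Since $\Psi_M\ge0$, we obtain
$$\beta\le F(u_1)\{1-F(v_1)\}+\Psi_1 .$$
With all quantities evaluated at $(u_1,v_1)$, the right side equals
$$P(V\le1<W)+P(V\le W\le1)+Q(\alpha-T)\ \le\ T+Q(\alpha-T)\ \le\ \alpha.$$

Finally, let the set $\{v_j\}$ increase to a countable set that is dense in every segment of the staircase and contains the endpoints that belong to it. The rounded point converges to $v^*$. By Fatou's lemma and (6), the p-value is strictly less than $\alpha$ with probability at most $\alpha$. Applying this bound to levels that decrease to $\alpha$ completes the proof. ∎

### 4.2 Event-Driven Trials

Suppose instead that both groups are followed until the $R$th failure in the whole trial, where $R\ge2$. This rule makes the observed data of the two groups dependent, so Theorem 2 does not apply.

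Put $m=R-1$. Let $K_1$ and $K_2=m-K_1$ be the numbers of the first $m$ failures in each group. Compute $q$ as in (2), using all the exposure up to the $R$th failure. We replace (2) by
$$\bar B_m(K_1;q)\quad\text{and}\quad\bar B_m(K_2;1-q).\tag{7}$$
If the $R$th failure never occurs, we set both p-values to 1.

**Theorem 3.** *At the true $\theta$, each p-value in (7) is at most $\alpha$ with probability at most $\alpha$.*

*Proof.* As before, it suffices to bound the probability that the first p-value is strictly less than $\alpha$.

*Step 1: a monotone function.* For group $j$, construct $A_j$ and $N_j$ as in Section 3.3, independently for the two groups and without any stop at a failure count. Let
$$\eta_j(t)=\inf\{s:A_j(s)>t\}\in[0,\infty].$$
Then $\eta_j(t)<s$ exactly when $A_j(s)>t$. By Lemma 2, the law of $\eta_j(t)$ given $N_j(t)=k$ is stochastically nondecreasing in $t$ and $k$. Hence
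$$\kappa(t,k;t',l)=P\{\eta_2(t')<\eta_1(t)\mid N_1(t)=k,\ N_2(t')=l\}$$
is nondecreasing in $(t,k)$ and nonincreasing in $(t',l)$. Define
$$f(t,k;t',l)=\kappa(t,k;t',l)\,\phi_k(t)\,\phi_l(t'),$$
with $f=0$ if a count is negative. This function is integrable in $(t,t')$.

*Step 2: a bound for the rejection probability.* Define $0=q_0<q_1<\cdots<q_m<1$ by $\bar B_m(k;q_k)=\alpha$ for $k\ge1$, and put $\gamma_k=q_k/(1-q_k)$. The p-value is less than $\alpha$ exactly when $K_1=k\ge1$ and $A_1<\gamma_kA_2$ at the $R$th failure.

The compensator of the total failure count is $A_1+A_2$. The rejection probability is therefore $\sum_{k=1}^m(I_{k1}+I_{k2})$, where, with $l=m-k$,
$$I_{kj}=\mathbb E\int_0^\infty1\{N_1(A_1(s))=k,\ N_2(A_2(s))=l,\ A_1(s)<\gamma_kA_2(s)\}\,dA_j(s).$$

In $I_{k1}$, substitute $s=\eta_1(t)$ and drop the restriction $\eta_1(t)<\infty$. Given the variables of group 1, $\tau=A_2(\eta_1(t))$ is a finite stopping time for $N_2$. Moreover, $\tau>t'$ exactly when $\eta_2(t')<\eta_1(t)$. Applying (4) with $c=t/\gamma_k$ gives
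$$I_{k1}\le\int_0^\infty f(t,k;t/\gamma_k,l)\,dt+\iint_{t<\gamma_kt'}\{f(t,k;t',l-1)-f(t,k;t',l)\}\,dt\,dt'.$$

In $I_{k2}$, substitute $s=\eta_2(t')$ and put $\tau=A_1(\eta_2(t'))$. The event $\{\eta_2(t')<\infty,\ \tau<t\}$ is contained in $\{\eta_2(t')<\eta_1(t)\}$. The two events can differ only when $\tau=t$, which for each $t'$ has probability zero for almost every $t$. Applying (5) with $c=\gamma_kt'$, conditionally on group 2, gives
$$I_{k2}\le\int_0^\infty f(\gamma_kt',k;t',l)\,dt'-\iint_{t<\gamma_kt'}\{f(t,k-1;t',l)-f(t,k;t',l)\}\,dt\,dt'.$$

When the two bounds are added, the double integrals of $f(t,k;t',l)$ cancel. Substitute $t=qz$ and $t'=(1-q)z$, so that $dt\,dt'=z\,dq\,dz$. We use the identities
$$\phi_k(qz)\,\phi_{m-k}((1-q)z)=\phi_m(z)B_m(k;q),\qquad z\,\phi_{m-1}(z)=m\,\phi_m(z).$$
After summation over $k$, the rejection probability is at most $\int_0^\infty\phi_m(z)H(z)\,dz$, where
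$$\begin{aligned}H(z)={}&\sum_{k=1}^m\kappa\big(q_kz,k;(1-q_k)z,m-k\big)\,B_m(k;q_k)\\&-\sum_{k=0}^{m-1}m\int_{q_k}^{q_{k+1}}\kappa\big(qz,k;(1-q)z,m-1-k\big)\,B_{m-1}(k;q)\,dq.\end{aligned}$$

*Step 3: cancellation.* Let $1\le k\le m-1$. By Step 1, the value of $\kappa$ in the $k$th integral is at least its value in the $k$th term of the first sum. Furthermore,
$$m\int_{q_k}^{q_{k+1}}B_{m-1}(k;q)\,dq=\bar B_m(k+1;q_{k+1})-\bar B_m(k+1;q_k)=B_m(k;q_k),$$
because $\bar B_m(k+1;q_{k+1})=\alpha=\bar B_m(k;q_k)$. Each such integral is therefore at least the corresponding term of the first sum. The integral for $k=0$ is nonnegative. It follows that
$$H(z)\le B_m(m;q_m)=\alpha.$$
Since $\int_0^\infty\phi_m(z)\,dz=1$, the theorem is proved. ∎

## 5 An Example of Undercoverage in an Event-Driven Trial

This section shows that Theorem 3 is false if the last failure is counted. Take $\lambda_1=\lambda_2=1$ and $h_i\equiv1$. Group 2 has $n_2$ units, each followed during $(0,R/n_2]$. Group 1 has $R$ units, which enter at time $R$ and have no censoring time. The trial stops at the $R$th failure and is analyzed with (2).

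As $n_2\to\infty$, the failure count of group 2 without stopping converges to a Poisson variable with mean $R$, and its exposure converges to $R$. If this count is $R-k$ with $k\ge1$, the trial ends at the $k$th failure in group 1. The exposure of group 1 is then distributed as $\Gamma_k$. The probability that the first p-value in (2) is at most $\alpha$ thus converges to
$$\beta(\alpha)=\sum_{k=1}^R\phi_{R-k}(R)\,G_k\!\left(\frac{R\,\tilde q_k}{1-\tilde q_k}\right),\qquad\text{where }\bar B_R(k;\tilde q_k)=\alpha .$$

As $\alpha\to0$, we have $\binom Rk\tilde q_k^{\,k}\sim\alpha$, and $G_k(x)\sim x^k/k!$ as $x\to0$. Each term of the sum is therefore asymptotic to $\alpha\,\phi_R(R)$, and
$$\lim_{\alpha\to0}\frac{\beta(\alpha)}{\alpha}=R\,\phi_R(R).$$
This limit is about $1.04$ for $R=7$ and about $3.99$ for $R=100$, and it grows like $\sqrt{R/(2\pi)}$. Hence, over all designs and levels, the error of the usual analysis exceeds its nominal value by an arbitrarily large factor.

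The example has very unbalanced follow-up and small $\alpha$, so it does not suggest a large error in a typical randomized trial. It does show that a guarantee under arbitrary censoring needs a correction such as (7).

## 6 Conclusions and Discussions

We have shown that, as far as the failure count and the exposure are concerned, independent censoring is equivalent to stopping a Poisson process at an independent decreasing boundary. This proves the coverage of Epstein's chi-square limits, in the form given by Fairbanks, Madsen and Dykstra, for tests without replacement. The guarantee extends to unequal and unknown censoring times, staggered entry, and the exact Poisson test for an SMR. The conditional binomial limits for a rate ratio are also valid when the groups are stopped separately. In an event-driven trial, they are valid once the last failure is omitted.

The independence of censoring cannot be replaced by the weaker condition that censoring depends only on the observed past. Suppose that an otherwise uncensored study is stopped as soon as (1) excludes the true rate. By the law of the iterated logarithm for the Poisson process, its noncoverage probability tends to one as $n\to\infty$. The monotonicity in Lemma 2 is what rules out such a design.

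Our results require the hazard in each group to be known up to a constant factor. They do not cover the exact conditional test for a common rate ratio across strata with different unknown baseline rates. Nor do they cover a trial that uses (7) when it reaches its target count and (2) when it reaches a closing date first; for that rule, Theorems 2 and 3 give only the one-sided bound $2\alpha$. Whether these two procedures keep their nominal level remains open.
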